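\documentclass[12pt]{article}
\usepackage{amsmath}
\renewcommand{\bar}[1]{\overline{#1}}

\begin{document}

\centerline{\large \bf Sharp Bounds on the $\Lambda$--$\bar\Lambda$ Spin Transfer Difference}
\vspace{12pt}
\centerline{\large \bf from the Quark-Antiquark Asymmetry of the Nucleon}
\vspace{18pt}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center} {\large \bf Abstract} \end{center}

We determine all values that the yield ratio and the longitudinal spin
transfers of $\Lambda$ and $\bar\Lambda$ can take in deep-inelastic
scattering, for given quark distributions and arbitrary fragmentation
functions. In the parton model the answer is one two-sided inequality for
each hyperon helicity. It implies
$|A^\Lambda-A^{\bar\Lambda}|\le 2a$, where $a$ is the largest relative
quark-antiquark asymmetry of the target, and this bound is attained.
A strange asymmetry smaller than that of the light quarks leaves the allowed
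region unchanged. We include target fragmentation, and we express the sharp
bound at any order of collinear factorization in terms of calculable kernels.
At the mean E665 kinematics, with CTEQ5 distributions, no fragmentation
functions give a parton-model difference above $0.37$. The averaged COMPASS
data lie on the boundary of the region allowed by $s=\bar s$, and so do not
by themselves require a strange asymmetry.

\vfill
\centerline{PACS numbers: 14.20.Jn, 12.38.Bx, 13.87.Fh, 13.88.+e}
\vfill
\newpage

The weak decay of the $\Lambda$ reveals its spin. For this reason $\Lambda$
and $\bar\Lambda$ production in deep-inelastic scattering (DIS) has long been
used to study both the strange sea of the nucleon \cite{Lu95,Ell96} and the
spin dependence of quark fragmentation \cite{Jaf96}. When the charged lepton
is longitudinally polarized and the target is not, the parton model gives the
spin transfer \cite{Jaf96}
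\begin{equation}
A^\Lambda(x,z)=
\frac{\sum_q e_q^2\,[\,q(x)\,\Delta D_q(z)+\bar q(x)\,\Delta D_{\bar q}(z)\,]}
{\sum_q e_q^2\,[\,q(x)\,D_q(z)+\bar q(x)\,D_{\bar q}(z)\,]}~.
\label{ST}
\end{equation}
Here $q(x)$ is a quark distribution of the target, $D_q$ and $\Delta D_q$ are
the unpolarized and polarized quark to $\Lambda$ fragmentation functions, and
the scale $Q^2$ is implicit. By charge conjugation, $A^{\bar\Lambda}$ is the
same expression with $q(x)$ and $\bar q(x)$ interchanged.

Both E665 \cite{E665} and COMPASS \cite{COMPASS} found
$A^{\bar\Lambda}>A^\Lambda$, and three explanations have been discussed.
The first is an asymmetric strange sea \cite{Bro96}. Ma, Schmidt, Soffer and
Yang \cite{MSSY} showed that $\bar s>s$ gives an effect of the observed sign.
They found it too small and strongly model dependent, and concluded that a
confirmation of the E665 data would point to a quark-antiquark asymmetry in
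the fragmentation functions \cite{MSSY5}. Later calculations
\cite{Zho09,Chi14,Du17} obtained effects of various sizes, and Du and Ma
\cite{Du17} regarded their improved description of the data as support for
$s\ne\bar s$. The second explanation is that valence quarks enlarge the
$\Lambda$ yield and dilute its polarization, even if $s=\bar s$
\cite{Don05,Ell07,COMPASS}. The third is target fragmentation
\cite{Ell07}, recently emphasized by Zhao, Liang, Liu and Zhou \cite{Zha24}.

The size of the effect in each of these works depends on a model of
hadronization. The unpolarized $\Lambda$ fragmentation functions have now been
fitted at next-to-next-to-leading order \cite{Ber26}, but the flavor structure
of the polarized ones remains poorly known \cite{DSV}. They can be separated
from the quark distributions by combining proton and neutron cross sections
\cite{Ans01}, which requires data that are not yet available.

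The purpose of this paper is to remove the model dependence, by finding the
exact set of yields and spin transfers that each mechanism can produce.
The tools are charge conjugation and positivity, whose use in spin physics is
reviewed in Ref.~\cite{Art09}. The two elementary inequalities in
Eq.~(\ref{bound}) below have known counterparts in probability theory, in the
reverse Pinsker inequality \cite{Bin18} and in the comparison of total
variation with the Hilbert projective metric \cite{Bir57,Coh23}. To our
knowledge, the allowed region for hyperon production and its consequences have
not been given before.

We write $A=A^\Lambda$ and $\bar A=A^{\bar\Lambda}$. The two yields are $N$ and
$\bar N$, and
\begin{equation}
r=\frac{N}{\bar N}~,\qquad Y=\frac{N-\bar N}{N+\bar N}~.
\end{equation}
Let $h=\pm$ be the helicity of the hyperon relative to that of the struck
quark. The helicity yields $N_h=\frac12N(1+hA)$ and
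$\bar N_h=\frac12\bar N(1+h\bar A)$ are measurable, and so are their ratios
\begin{equation}
\rho_h=\frac{N_h}{\bar N_h}=r\,\frac{1+hA}{1+h\bar A}~.
\label{rho}
\end{equation}
Positivity states that $D_q^h=\frac12(D_q+h\Delta D_q)\ge0$. Since the
$\Lambda$ is an isoscalar, $D_u^h=D_d^h\equiv D_l^h$, and likewise for
antiquarks. There are thus two channels $f=l,s$, with
\begin{equation}
q_l=4u+d~,\quad \bar q_l=4\bar u+\bar d~,\quad q_s=s~,\quad \bar q_s=\bar s~.
\end{equation}
Up to a common factor,
\begin{equation}
N_h=\sum_f\big(q_fD_f^h+\bar q_fD_{\bar f}^h\big)~,\qquad
\bar N_h=\sum_f\big(\bar q_fD_f^h+q_fD_{\bar f}^h\big)~.
\label{yields}
\end{equation}
If isospin is not assumed, one keeps $u$ and $d$ as separate channels and the
arguments are unchanged. The asymmetries of the target and of the
fragmentation are
\begin{equation}
a_f=\frac{q_f-\bar q_f}{q_f+\bar q_f}~,\qquad
b_f^h=\frac{D_f^h-D_{\bar f}^h}{D_f^h+D_{\bar f}^h}~,
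\end{equation}
and we set $a=\max(|a_l|,|a_s|)$. We shall use three classes of fragmentation
functions. For each class, $[c_1,c_2]$ denotes the interval covered by the
products $a_fb_f^h$:\\
i) arbitrary functions, for which $c_2=-c_1=a$;\\
ii) functions with $|b_f^h|\le b$, for which $c_2=-c_1=ab$;\\
iii) {\it ordered} functions, $D_f^h\ge D_{\bar f}^h$, for which
$c_1=\min(0,a_l,a_s)$ and $c_2=\max(0,a_l,a_s)$.\\
The last class contains every model in which a quark has a positive valence
part in addition to a sea part that it shares with its antiquark.
We put $R_i=(1+c_i)/(1-c_i)$, so that $R_1\le1\le R_2$, and we consider four
situations in turn.

\medskip\noindent
1) {\it Current fragmentation in the parton model.} At given $x$ and $Q^2$, the
observables $r(z)$, $A(z)$, $\bar A(z)$ can be produced by fragmentation
functions of a given class if and only if $|A|,|\bar A|\le1$ and
\begin{equation}
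R_1\le\rho_+\le R_2~,\qquad R_1\le\rho_-\le R_2
\label{region}
\end{equation}
at every $z$. (If a helicity yield vanishes, this is read as
$R_1\bar N_h\le N_h\le R_2\bar N_h$.)

To show that the condition is necessary, take the sum and the difference of
Eqs.~(\ref{yields}). They give
\begin{equation}
c_h\equiv\frac{N_h-\bar N_h}{N_h+\bar N_h}=\sum_f w_f^h\,a_fb_f^h~,\qquad
w_f^h=\frac{(q_f+\bar q_f)(D_f^h+D_{\bar f}^h)}{N_h+\bar N_h}~.
\label{mean}
\end{equation}
The weights $w_f^h$ are non-negative and add up to one. Hence
$c_1\le c_h\le c_2$, which is Eq.~(\ref{region}) because
$\rho_h=(1+c_h)/(1-c_h)$.

Conversely, let $c_h$ lie in $[c_1,c_2]$. There is then a channel $f$ and a
value $\beta$ allowed by the class such that $a_f\beta=c_h$. For this helicity
choose
\begin{equation}
D_f^h=\frac{1+\beta}{2}\,\frac{N_h+\bar N_h}{q_f+\bar q_f}~,\qquad
D_{\bar f}^h=\frac{1-\beta}{2}\,\frac{N_h+\bar N_h}{q_f+\bar q_f}~,
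\end{equation}
and set the functions of the other channel to zero. This reproduces $N_h$ and
$\bar N_h$, and the choice can be made independently for each $h$ and $z$.
A common factor in all the functions cancels in $r$, $A$ and $\bar A$, so the
momentum sum rule adds no restriction.

It follows from Eq.~(\ref{region}) that
\begin{equation}
|A-\bar A|\;\le\;\frac{4\,(c_2-Y)(Y-c_1)}{(c_2-c_1)(1-Y^2)}
\;\le\;2\,\frac{\sqrt{R_2}-\sqrt{R_1}}{\sqrt{R_2}+\sqrt{R_1}}~.
\label{bound}
\end{equation}
The middle expression is the exact maximum at fixed yields, and the last one is
the exact maximum when the yields are free. To obtain the first, let $p$ be the
fraction of the combined $\Lambda+\bar\Lambda$ sample with $h=+$. Then
\begin{equation}
Y=pc_++(1-p)c_-~,\quad
1+A=\frac{2p(1+c_+)}{1+Y}~,\quad
1+\bar A=\frac{2p(1-c_+)}{1-Y}~.
\end{equation}
Thus $A-\bar A=4p(c_+-Y)/(1-Y^2)$, and eliminating $p$ gives
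\begin{equation}
|A-\bar A|=\frac{4}{1-Y^2}
\left[\frac1{|c_+-Y|}+\frac1{|c_--Y|}\right]^{-1}.
\end{equation}
The numbers $c_+$ and $c_-$ lie on opposite sides of $Y$, so the maximum is
reached when they are the two ends of $[c_1,c_2]$. For the second maximum, put
$A=\tanh\eta$ and $\bar A=\tanh\bar\eta$. By Eq.~(\ref{rho}),
$\eta-\bar\eta=\frac12\ln(\rho_+/\rho_-)$, and therefore
\begin{equation}
|A-\bar A|=\frac{2\sinh|\eta-\bar\eta|}
{\cosh(\eta+\bar\eta)+\cosh(\eta-\bar\eta)}
\le 2\tanh\Big(\frac14\ln\frac{R_2}{R_1}\Big)~.
\end{equation}
This is the last member of Eq.~(\ref{bound}). Equality holds for $\bar A=-A$,
$r=\sqrt{R_1R_2}$ and $\rho_+=R_2$.

For arbitrary fragmentation functions the result is
\begin{equation}
|A-\bar A|\;\le\;\frac{2\,(a^2-Y^2)}{a\,(1-Y^2)}\;\le\;2a~.
\label{simple}
\end{equation}
In class ii) the maximum is $2ab$. The two asymmetries considered in
Ref.~\cite{MSSY} therefore act through their product, and no asymmetry in
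the fragmentation can make up for a small one in the target.

\medskip\noindent
2) {\it The strange-antistrange asymmetry.} The answer depends on whether the
fragmentation functions are free or held fixed.

(a) If they are arbitrary, the region (\ref{region}) depends on the target only
through $a$. It coincides with the region for $s=\bar s$ if and only if
\begin{equation}
|a_s|\le|a_l|~.
\label{window}
\end{equation}
Whatever functions $r(z)$, $A(z)$, $\bar A(z)$ an asymmetry in this window
produces at a given $x$ and $Q^2$, a symmetric strange sea produces exactly
the same ones with other fragmentation functions. For ordered functions and
$a_l>0$, the window is $0\le a_s\le a_l$.

(b) Now fix the fragmentation functions, the light quark distributions and
$s+\bar s$, and switch on $a_s$, as is done in model calculations. A
superscript $0$ will refer to $a_s=0$. At $a_s=0$ the strange channel
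contributes $S=\frac12(s+\bar s)(D_s+D_{\bar s})$ to each yield, and its shares
are $w=S/N^0$ and $\bar w=S/\bar N^0$. The change of the spin transfer
difference obeys
\begin{equation}
\big|(A-\bar A)-(A^0-\bar A^0)\big|\le
|a_s|\,\big(w+\bar w+|wA+\bar w\bar A|\big)~.
\label{shift}
\end{equation}
Indeed, with $X_h=\frac12(s+\bar s)(D_s^h-D_{\bar s}^h)$ we have
$N_h=N_h^0+a_sX_h$ and $\bar N_h=\bar N_h^0-a_sX_h$. These give the exact
relations
\begin{equation}
A-A^0=\frac{a_s}{N^0}\sum_h(h-A)X_h~,\qquad
\bar A-\bar A^0=-\frac{a_s}{\bar N^0}\sum_h(h-\bar A)X_h~.
\end{equation}
Subtracting them and using $|X_+|+|X_-|\le S$ proves Eq.~(\ref{shift}).
Equality holds when $D_{\bar s}=0$ and $\Delta D_s=\pm D_s$, with the sign
opposite to that of $wA+\bar w\bar A$. This is the limit of the amplification
by strange quark fragmentation discussed in Ref.~\cite{Du17}.

\medskip\noindent
3) {\it Target fragmentation.} Let the nucleon remnant add $T_h$ to $N_h$ and
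$\bar T_h$ to $\bar N_h$, for instance through fracture functions
\cite{Tre94}. We assume only that it does not favor antibaryons,
$T_h\ge\bar T_h\ge0$, and we call $E_h=T_h-\bar T_h$ the remnant excess. The
total yields are compatible with a given excess if and only if
\begin{equation}
R_1\bar N_h\le N_h-E_h\le R_2\bar N_h~.
\label{remnant}
\end{equation}
The condition is necessary because $R_1\le1\le R_2$, so that adding the same
$\bar T_h$ to both current yields preserves Eq.~(\ref{region}). It is
sufficient by situation 1), with $\bar T_h=0$. There are two consequences.

(a) If the excess is unknown, the upper bounds in Eq.~(\ref{region}) are lost
and the lower bounds survive. For ordered functions and $a_l\ge0$ we have
$R_1=\min(1,s/\bar s)$. In this class, {\it the observables at a given $x$
exclude $s=\bar s$ if and only if $\rho_h<1$ for some $h$ and $z$}, and in that
case
\begin{equation}
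\frac{s(x)}{\bar s(x)}\le\min_{h,z}\rho_h(x,z)~.
\label{test}
\end{equation}
This test needs no parametrization of the fragmentation functions, of the
remnant, or of the light quark distributions.

(b) Suppose that the excess is unpolarized, as in the leading channel of
Ref.~\cite{Zha24}, and makes up a fraction $t\ge0$ of the $\Lambda$ sample.
Inserting $E_h=tN/2$ in Eq.~(\ref{remnant}) gives the exact range
\begin{equation}
\max_h\,(1+hA)\Big(1-\frac{R_2}{\rho_h}\Big)\le t\le
\min_h\,(1+hA)\Big(1-\frac{R_1}{\rho_h}\Big)~.
\label{trange}
\end{equation}

\medskip\noindent
4) {\it Higher orders and finite acceptance.} We return to current
fragmentation. At leading power and at any order in $\alpha_s$, collinear
factorization \cite{Col11} makes the yields of any sample linear in the
fragmentation functions at a reference scale $\mu_0$:
\begin{equation}
N=\sum_j\int d\zeta\,K_j(\zeta)D_j(\zeta)~,\qquad
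NA=\sum_j\int d\zeta\,\Delta K_j(\zeta)\,\Delta D_j(\zeta)~.
\label{kernels}
\end{equation}
The index $j$ runs over the quark channels, the antiquark channels and the
gluon. The kernels collect the parton distributions, the coefficient functions
(see Ref.~\cite{DSV} for next-to-leading order), the evolution from $\mu_0$
and the acceptance. We take the acceptance to be smooth in $z$, so that the
kernels are continuous functions, and to be the same for $\Lambda$ and
$\bar\Lambda$. Charge conjugation then gives $\bar N$ and $\bar N\bar A$ by the
replacements $K_j\to K_{\bar j}$ and $\Delta K_j\to\Delta K_{\bar j}$. We
impose $|\Delta D_j|\le D_j$ at $\mu_0$. Beyond leading order this is an
assumption on the factorization scheme.

(a) Let the unpolarized functions be known, for instance from the positive fit
of Ref.~\cite{Ber26}. For any real $\lambda$ and $\bar\lambda$,
\begin{equation}
\max\,(\lambda A+\bar\lambda\bar A)=\sum_j\int d\zeta\,D_j
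\left|\lambda\,\frac{\Delta K_j}{N}
+\bar\lambda\,\frac{\Delta K_{\bar j}}{\bar N}\right|~.
\label{support}
\end{equation}
To see this, note that $\lambda A+\bar\lambda\bar A$ is the integral of
$\Delta D_j$ times the expression between the bars. It is largest when
$\Delta D_j=\pm D_j$, with the sign of that expression. The allowed pairs
$(A,\bar A)$ form a convex set, so Eq.~(\ref{support}) determines its whole
boundary. No condition on the signs of the kernels is needed.

(b) Let the unpolarized functions be arbitrary as well. Here we must suppose
that $K_j+K_{\bar j}>0$ wherever any of the kernels is nonzero. This has to be
checked for the scheme and the sample, since the $\bar{\rm MS}$ gluon kernel
need not be positive. For each label $\omega=(j,\zeta)$ define
\begin{equation}
\alpha=\frac{K_j-K_{\bar j}}{K_j+K_{\bar j}}~,\qquad
\delta=\frac{\Delta K_j-\Delta K_{\bar j}}{K_j+K_{\bar j}}~,\qquad
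\tau=\frac{\Delta K_j+\Delta K_{\bar j}}{K_j+K_{\bar j}}~,
\end{equation}
and $\phi=|\delta-Y\tau|$. The sharp bound at fixed $Y$ is
\begin{equation}
\sup|A-\bar A|=\frac{2}{1-Y^2}\;\sup_{\alpha_1\ge Y\ge\alpha_2}\;
\frac{(Y-\alpha_2)\,\phi_1+(\alpha_1-Y)\,\phi_2}{\alpha_1-\alpha_2}~.
\label{allorders}
\end{equation}
The subscripts refer to two labels $\omega_1$ and $\omega_2$, and the fraction
is read as $\phi_1$ when $\alpha_1=\alpha_2=Y$.

For the proof, observe that
$d\nu=(K_j+K_{\bar j})D_j\,d\zeta/(N+\bar N)$ is an arbitrary probability
distribution on the labels, subject to $\langle\alpha\rangle=Y$. In terms of
it, Eq.~(\ref{support}) with $\lambda=-\bar\lambda=1$ reads
\begin{equation}
\max|A-\bar A|=\frac{2\,\langle\phi\rangle}{1-Y^2}~.
\label{phi}
\end{equation}
Labels with $\alpha=Y$ contribute fractions of the degenerate type, so we may
assume that they carry no weight. Since $\langle\alpha\rangle=Y$, the two
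integrals $\int_{\alpha>Y}(\alpha-Y)\,d\nu$ and
$\int_{\alpha<Y}(Y-\alpha)\,d\nu$ have a common value $Z$. Therefore
\begin{equation}
\langle\phi\rangle=\frac1Z\int_{\alpha_1>Y}d\nu_1\int_{\alpha_2<Y}d\nu_2\,
\big[(Y-\alpha_2)\,\phi_1+(\alpha_1-Y)\,\phi_2\big]~.
\end{equation}
The same identity with $\phi=1$ shows that
$(\alpha_1-\alpha_2)\,d\nu_1d\nu_2/Z$ has total weight one. Thus
$\langle\phi\rangle$ is an average of the fractions in Eq.~(\ref{allorders}),
and cannot exceed their supremum. Each fraction is approached by fragmentation
functions concentrated near $\omega_1$ and $\omega_2$, which completes the
proof.

A simpler bound follows from
$\phi\le|\tau|\,|\alpha-Y|+|\delta-\tau\alpha|$. When $\phi$ is replaced by
$|\alpha-Y|$, the fraction in Eq.~(\ref{allorders}) becomes
$2(\alpha_1-Y)(Y-\alpha_2)/(\alpha_1-\alpha_2)$, which increases with
$\alpha_1$ and with $-\alpha_2$. Writing $\hat a$, $\hat\tau$ and $\epsilon$
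for the suprema of $|\alpha|$, $|\tau|$ and $|\delta-\tau\alpha|$, we obtain
\begin{equation}
|A-\bar A|\le\frac{2}{1-Y^2}
\left[\hat\tau\,\frac{\hat a^2-Y^2}{\hat a}+\epsilon\right]~.
\end{equation}
In the parton model $\hat\tau=1$ and $\epsilon=0$, and we recover
Eq.~(\ref{simple}).

(c) For a parton-model sample that covers a wide range of $x$ and $Q^2$, we
include the kinematic point in the label $\omega$. Then $\phi=|\alpha-Y|$ and
$|\alpha|\le a(x,Q^2)$. The Cauchy-Schwarz inequality applied to
Eq.~(\ref{phi}) gives
\begin{equation}
|A-\bar A|\le\frac{2\sqrt{\langle a^2\rangle-Y^2}}{1-Y^2}~,
\end{equation}
where $a^2(x,Q^2)$ is averaged over the recorded $\Lambda$ and $\bar\Lambda$
events.

(d) When the transverse momentum of the hyperon is much smaller than $Q$, the
parton-model structure holds to all orders. Transverse momentum dependent
factorization \cite{Col11,Ji04} writes the Fourier transform of the
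azimuthally averaged yields \cite{Boe11} as a sum of products
$H_q\,\tilde q(x,b_T)\,\tilde D_q^h(z,b_T)$ over quarks and antiquarks. There
is no gluon term. The hard factor $H_q$ is the same for quark and antiquark and
for both helicities. This is Eq.~(\ref{yields}) with $e_q^2\,q$ replaced by
$H_q\tilde q$. Hence the inequalities (\ref{region}), (\ref{bound}) and
(\ref{shift}) hold for the transformed yields, to all orders in $\alpha_s$, at
every $b_T$ where $\tilde q$ and $\tilde D_q^h$ are non-negative. The Sudakov
factor cancels in $a_f$.

\medskip
We now compare the parton-model results with the data. The numbers below are
obtained by substituting published values in the formulas at the mean
kinematics of each experiment. They are estimates, and include no uncertainty
from the quark distributions or from higher orders. Both experiments used the
decay parameter $\alpha_\Lambda=0.642$. We rescale their spin transfers by
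$0.861$ to match the value $0.746$ quoted in Ref.~\cite{Zha24}, add statistical
and systematic errors in quadrature, and neglect correlations.

For E665 we take the three sets of proton distributions at $x=0.005$ used in
Ref.~\cite{MSSY}. The first is CTEQ5 \cite{CTEQ5}, with $q_l=246.69$,
$\bar q_l=169.49$ and $s\simeq\bar s\simeq17.1$. The second has $s=9.11$ and
$\bar s=25.12$. The third has in addition $\bar d>d$, with $q_l=270.69$ and
$\bar q_l=145.49$. Table~\ref{tab} lists the maxima given by
Eq.~(\ref{bound}).

\begin{table}[h]
\begin{center}
\begin{tabular}{lcccc}
\hline
Distributions & $a_l$ & $a_s$ & arbitrary & ordered\\
\hline
CTEQ5 & $0.185$ & $0$ & $0.37$ & $0.19$\\
with $\bar s>s$ & $0.185$ & $-0.468$ & $0.94$ & $0.67$\\
with $\bar s>s$ and $\bar d>d$ & $0.301$ & $-0.468$ & $0.94$ & $0.77$\\
\hline
\end{tabular}
\end{center}
\caption{The largest value of $|A-\bar A|$ at $x=0.005$, for arbitrary and
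for ordered fragmentation functions.}
\label{tab}
\end{table}

The model of Ref.~\cite{MSSY} gave about $0.25$ for the second set, well below
the maximum. The two $x_F$ bins of E665 give $\bar A-A=1.26\pm0.67$ and
$1.22\pm0.91$, and the overlapping sample with $x_F>0.1$ gives $0.69\pm0.55$.
The errors are too large to establish a violation of any bound. However, all
three central values exceed $0.37$, and the first two exceed every entry of the
table. If they were confirmed, an asymmetry in the fragmentation functions
could not explain them with the CTEQ5 distributions. This closes, within
Eq.~(\ref{ST}), the possibility proposed in Refs.~\cite{MSSY,MSSY5}.

COMPASS \cite{COMPASS} recorded $69500\pm360$ $\Lambda$ and $41600\pm310$
$\bar\Lambda$ on an isoscalar target, at a mean $x=0.03$ and
$Q^2=3.7$~GeV$^2$. We assume equal acceptances, so that $r=1.671\pm0.015$. The
rescaled spin transfers are $A=-0.010\pm0.045$ and $\bar A=0.214\pm0.064$,
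whence
\begin{equation}
\rho_+=1.36\pm0.10~,\qquad\rho_-=2.15\pm0.20~.
\end{equation}
Both ratios exceed one by more than three standard deviations. The test
(\ref{test}) therefore gives no indication of $\bar s>s$.

For the upper bound we use the distributions of Ref.~\cite{BSB}, which are
given in closed form at $Q^2=4$~GeV$^2$. At $x=0.03$ they yield $x(u+d)=0.851$
and $x(\bar u+\bar d)=0.403$. With $s=\bar s$ this means $a=0.357$ and
$R_2=2.11$, so the measured $\rho_-$ lies on the boundary of the allowed
region. As an explicit example, take $D_{\bar u}=D_{\bar s}=0$,
$\Delta D_s=D_s$ and $\Delta D_u=-D_u/3$, and let the strange channel supply
$30\%$ of the combined sample. Equation~(\ref{yields}) then gives $r=1.67$,
$A=-0.01$ and $\bar A=0.20$, in agreement with all three measurements. This is
an existence proof, and we have not tested it against $e^+e^-$ data or the
measured $x$ dependence. It shows that support for $s\ne\bar s$, such as that
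found in Ref.~\cite{Du17}, must rest on information beyond the averaged data.
If the whole difference $0.22$ were due to the strange asymmetry,
Eq.~(\ref{shift}) would require $\bar w\,|a_s|\ge0.12$, to first order in
$a_s$.

The closeness to the boundary is itself restrictive. For $s=\bar s$, the ratio
$\rho_-$ is a weighted mean of $1$ and $(R_2+\kappa)/(1+R_2\kappa)$, where
$\kappa=D_{\bar u}^-/D_u^-$. Hence
\begin{equation}
\kappa\le\frac{R_2-\rho_-}{R_2\,\rho_--1}~,
\end{equation}
which gives $\kappa<0.14$ even if $\rho_-$ is lowered by two standard
deviations. With a symmetric strange sea, either unfavored fragmentation is
strongly suppressed for this helicity, or the remnant contributes. For ordered
functions, Eq.~(\ref{trange}) places the fraction of an unpolarized remnant
excess between $0.02\pm0.09$ and $0.26\pm0.06$. The upper limit is well below
the value $1-1/r=0.40$ that the yields alone would allow.

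In summary, Eq.~(\ref{region}) describes completely what parton-model
fragmentation can produce on one target at one value of $x$ and $Q^2$, and
Eqs.~(\ref{remnant}), (\ref{support}) and (\ref{allorders}) extend the analysis
to the remnant and to higher orders. A difference between the $\Lambda$ and
$\bar\Lambda$ spin transfers is not in itself a signal of an asymmetric strange
sea. For ordered fragmentation, a $\bar\Lambda$ yield that exceeds the
$\Lambda$ yield in one helicity state is such a signal, and it survives target
fragmentation. Comparing several targets or several values of $x$ can give
further constraints \cite{Ans01}, and the higher-order kernels remain to be
evaluated numerically. It would be most useful if future measurements reported
the acceptance-corrected ratios $\rho_\pm(x,z)$ together with the spin
transfers.

\begin{thebibliography}{99}

\bibitem{Lu95} W.~Lu and B.-Q.~Ma, Phys. Lett. B 357 (1995) 419.

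\bibitem{Ell96} J.~Ellis, D.~Kharzeev and A.~Kotzinian, Z. Phys. C 69 (1996) 467.

\bibitem{Jaf96} R.~L.~Jaffe, Phys. Rev. D 54 (1996) R6581.

\bibitem{E665} E665 Collaboration, M.~R.~Adams et al., Eur. Phys. J. C 17 (2000) 263.

\bibitem{COMPASS} COMPASS Collaboration, M.~Alekseev et al., Eur. Phys. J. C 64 (2009) 171.

\bibitem{Bro96} S.~J.~Brodsky and B.-Q.~Ma, Phys. Lett. B 381 (1996) 317.

\bibitem{MSSY} B.-Q.~Ma, I.~Schmidt, J.~Soffer and J.-J.~Yang, Phys. Lett. B 488 (2000) 254.

\bibitem{MSSY5} B.-Q.~Ma, I.~Schmidt, J.~Soffer and J.-J.~Yang, Eur. Phys. J. C 16 (2000) 657.

\bibitem{Zho09} S.-S.~Zhou, Y.~Chen, Z.-T.~Liang and Q.-H.~Xu, Phys. Rev. D 79 (2009) 094018.

\bibitem{Chi14} Y.~Chi, X.~Du and B.-Q.~Ma, Phys. Rev. D 90 (2014) 074003.

\bibitem{Du17} X.~Du and B.-Q.~Ma, Phys. Rev. D 95 (2017) 014029.

\bibitem{Don05} H.~Dong, J.~Zhou and Z.-T.~Liang, hep-ph/0506207.

\bibitem{Ell07} J.~Ellis, A.~Kotzinian, D.~Naumov and M.~Sapozhnikov, Eur. Phys. J. C 52 (2007) 283.

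\bibitem{Zha24} X.~Zhao, Z.-T.~Liang, T.~Liu and Y.-J.~Zhou, arXiv:2411.06205.

\bibitem{Ber26} V.~Bertone, A.~Bongallino, A.~Chiefa, M.~G.~Echevarr\'{\i}a and G.~Schnell, arXiv:2605.05314.

\bibitem{DSV} D.~de Florian, M.~Stratmann and W.~Vogelsang, Phys. Rev. D 57 (1998) 5811.

\bibitem{Ans01} M.~Anselmino, M.~Boglione, U.~D'Alesio, E.~Leader and F.~Murgia, Phys. Lett. B 509 (2001) 246; E.~Christova and E.~Leader, hep-ph/0007303.

\bibitem{Art09} X.~Artru, M.~Elchikh, J.-M.~Richard, J.~Soffer and O.~V.~Teryaev, Phys. Rep. 470 (2009) 1.

\bibitem{Bin18} O.~Binette, arXiv:1805.05135.

\bibitem{Bir57} G.~Birkhoff, Trans. Amer. Math. Soc. 85 (1957) 219.

\bibitem{Coh23} S.~N.~Cohen and E.~Fausti, arXiv:2309.02413.

\bibitem{Tre94} L.~Trentadue and G.~Veneziano, Phys. Lett. B 323 (1994) 201.

\bibitem{Col11} J.~Collins, {\it Foundations of Perturbative QCD}, Cambridge University Press, 2011.

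\bibitem{Ji04} X.~Ji, J.-P.~Ma and F.~Yuan, Phys. Lett. B 597 (2004) 299.

\bibitem{Boe11} D.~Boer, L.~Gamberg, B.~Musch and A.~Prokudin, JHEP 10 (2011) 021.

\bibitem{CTEQ5} H.~L.~Lai et al., Eur. Phys. J. C 12 (2000) 375.

\bibitem{BSB} C.~Bourrely, J.~Soffer and F.~Buccella, Eur. Phys. J. C 23 (2002) 487, Eqs.~(14), (15) and (21)--(23) of hep-ph/0109160.

\end{thebibliography}

\end{document}
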